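\documentclass{amsbook}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{KnownI}{Theorem I (Thomson)}
\newtheorem*{KnownII}{Theorem II (Brennan)}
\newtheorem*{MainI}{Main Theorem I}
\newtheorem*{MainII}{Main Theorem II}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\CT}{\mathcal C}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\frontmatter
\title{Distortion of Christoffel functions and the degree of
approximation in the mean}
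\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Abstract}

Let $\mu$ be a finite positive measure with compact support in $\C$, let
$1\le t<\infty$, and let $\lambda_n(z)$ be the infimum of $\int|p|^td\mu$
over polynomials of degree at most $n$ with $p(z)=1$. Thomson's theorem on
analytic bounded point evaluations concerns the limit $n\to\infty$. We prove
two inequalities that hold at every finite degree, require no regularity of
$\mu$, and have constants independent of $\mu$ and $n$.

(1) A Harnack inequality: if $|z-w|\le r$, then for every $N\ge1$,
\[
\lambda_n(z)\le C_{N,t}\Big(\lambda_n(w)+
\int\Big(\frac{r}{r+|\zeta-z|}\Big)^{Nt}d\mu(\zeta)\Big).
\]
This extends Koebe's distortion theorem, up to the value of the constant, from
domains to measures. For instance, the orthonormal polynomials of any measure
dominated by area satisfy
$\sum_{j\le n}|p_j'|^2\le C\big(\sum_{j\le n}|p_j|^2\big)^2$ on all of $\C$.

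(2) A Jackson theorem: for a probability measure on the closed unit disk, the
error of best polynomial approximation in $L^t(\mu)$ is controlled by the area
integral of $\lambda_n$. The power of this integral that occurs is best
possible for every $t$, with an additional logarithm when $t=2$. Conversely,
the error for Lipschitz functions controls the integral.

Both results also hold for rational functions with poles off a compact set
whose complementary components have diameters bounded below.

\mainmatter

\chapter{Introduction}

\section{Known results}

Throughout, $\mu$ is a nonzero finite positive Borel measure with compact
support in $\C$, $1\le t<\infty$, $s=t/(t-1)$, and $\|\cdot\|_t$ is the norm of
$L^t(\mu)$. We write $B(z,r)$ for an open disk, $\D=B(0,1)$, and
$\mathcal L^2$ for area. Let $\PP_n$ be the space of analytic polynomials of
degree at most $n$, and $\PP_\infty$ the space of all analytic polynomials.
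For a compact set $K\supset\spt(\mu)$, let $\Rat(K)$ be the space of rational
functions with poles off $K$. The closures of $\PP_\infty$ and $\Rat(K)$ in
$L^t(\mu)$ are $P^t(\mu)$ and $R^t(K,\mu)$. A point is an \emph{analytic
bounded point evaluation} if evaluation of the polynomials (or of the rational
functions) is bounded in the $L^t(\mu)$ norm, uniformly on a neighborhood of
the point.

The structure theory of these spaces rests on the following existence
theorems, from \cite{Th91} and \cite{Br08}. See also \cite{CE93}.

\begin{KnownI}
If $P^t(\mu)\ne L^t(\mu)$, then $P^t(\mu)$ has an analytic bounded point
evaluation.
\end{KnownI}

\begin{KnownII}
Suppose that the diameters of the components of $\C\setminus K$ have a positive
lower bound. If $R^t(K,\mu)\ne L^t(\mu)$, then $R^t(K,\mu)$ has an analytic
bounded point evaluation.
\end{KnownII}

For general $K$ there may be no such points, and Conway and Yang \cite{CY19}
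describe $R^t(K,\mu)$ by means of a removable set that takes their place.

These theorems describe closures. They leave aside two basic questions of
approximation theory. If evaluation at one point is bounded on $\PP_n$, on how
large a disk does a comparable bound persist? And how well can a function be
approximated by polynomials of a given degree? We answer both in terms of the
Christoffel function.

\section{Distortion of the Christoffel function}

We treat polynomials and rational functions together.

\begin{definition}\label{def:setting}
The spaces $\A,\A'$, the set $K$, and the number $d\in(0,\infty]$ are as in
one of the following cases.

(P) $\A=\PP_n$ and $\A'=\PP_{n-1}$, where $1\le n\le\infty$; $K=\C$ and
$d=\infty$.

(R) $\A=\A'=\Rat(K)$, where $K\supset\spt(\mu)$ is compact and each component
of $\C\setminus K$ has diameter at least $d$.

\noindent For $z\in K$ put
\[
\ell(z)=\inf\{\|f\|_t: f\in\A,\ f(z)=1\},
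\]
and put $\ell(z)=0$ for $z\notin K$. The \emph{Christoffel function} is
$\lambda=\ell^{\,t}$. In case (P) we also write $\ell_n$ and $\lambda_n$.
\end{definition}

For $z\in K$, the number $1/\ell(z)$ is the norm of evaluation at $z$. If
$t=2$ and $\spt(\mu)$ is infinite, then
\[
\lambda_n(z)=\Big(\sum_{j\le n}|p_j(z)|^2\Big)^{-1},
\]
where $p_0,p_1,\dots$ are the orthonormal polynomials of $\mu$. We measure the
mass near a disk $B(z,r)$ with powers of the weight
\[
\theta_{z,r}(\zeta)=\frac{r}{r+|\zeta-z|}.
\]

\begin{MainI}
For every integer $N\ge1$ there is a constant $C_N\ge1$, depending on $N$
alone, such that in both cases \textup{(P)} and \textup{(R)},
\begin{equation}\label{eq:harnack}
\ell(z)\le C_N\big(\ell(w)+\|\theta_{z,r}^N\|_t\big)
\end{equation}
whenever $0<r\le d$ and $|z-w|\le r$.
\end{MainI}

So evaluation remains bounded, with comparable norm, on every disk about $z$
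whose weighted mass is small compared with $\lambda(z)$. For $0<a\le2$ set
\[
M_a\mu(z)=\sup_{r>0}\frac{\mu(B(z,r))}{r^a}.
\]

\begin{corollary}\label{cor:koebe}
Let $0<a\le2$, $1\le n\le\infty$, and $M_a\mu(z)<\infty$. Then
\begin{equation}\label{eq:koebe}
\lambda_n(z)^{1/a}\le\lambda_n(w)^{1/a}+C_{t,a}\,|z-w|\,M_a\mu(z)^{1/a},
\qquad w\in\C.
\end{equation}
If $\spt(\mu)$ is infinite, then, with an absolute constant $C$,
\begin{equation}\label{eq:bernstein}
\sum_{j\le n}|p_j'(z)|^2\le C\,M_2\mu(z)\Big(\sum_{j\le n}|p_j(z)|^2\Big)^2 .
\end{equation}
\end{corollary}

Thus $\sqrt{\lambda_n}$ is Lipschitz, uniformly in $n$, for every measure
dominated by area. The same is true of $\lambda_n$ itself for every measure of
linear growth. When $\mu$ is area on a Jordan domain and $t=2$, the function
$\sqrt{\lambda_\infty/\pi}$ is the conformal radius in the domain, and
\eqref{eq:koebe} is Koebe's estimate without its sharp constant.

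\section{The degree of approximation}

Now let $\mu$ be a probability measure on $\overline\D$. For
$f\in C(\overline\D)$, with modulus of continuity $\omega_f$, put
\[
E(f)=\inf_{q\in\A'}\|f-q\|_t,\qquad
\varepsilon=\sup\{E(f): f\text{ is $1$-Lipschitz}\}.
\]
Define
\[
\Lambda=\frac1{4\pi}\int_{B(0,2)}\lambda\,d\mathcal L^2\in[0,1],
\qquad
\Psi_t(x)=\begin{cases}
x^{1/2},&1\le t<2,\\
(x\log(e/x))^{1/2},&t=2,\\
x^{1/t},&t>2,
\end{cases}
\]
with $\Psi_t(0)=0$.

\begin{MainII}
Let $\mu$ be a probability measure on $\overline\D$.

\textup{(a)} For every $f\in C(\overline\D)$,
\[
E(f)\le C\,\omega_f(\Psi_t(\Lambda)).
\]
The constant depends only on $t$ in case \textup{(P)}, and only on $t$ and
$d$ in case \textup{(R)}.

\textup{(b)} Conversely, $\Lambda^{1/t}\le4\,\varepsilon^{1/(t+1)}$.

\textup{(c)} In case \textup{(P)}, if $\Lambda>0$, there is a disk of radius
$r=c_t\sqrt\Lambda$ on which
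\[
|p|^t\le\frac1{r^2}\int|p|^td\mu\qquad\text{for all }p\in\PP_n.
\]
Here $c_t>0$ depends only on $t$.
\end{MainII}

By (a) and (b), Lipschitz functions can be approximated from $\PP_n$ with an
error $O(n^{-\alpha})$ for some $\alpha>0$, uniformly over the unit ball of
the Lipschitz class, if and only if the area integral of $\lambda_n$ is
$O(n^{-\beta})$ for some $\beta>0$.

Parts (a) and (c) give Theorem I at each finite degree. For example, let
$1\le t<2$, and suppose that some $1$-Lipschitz function has distance
$\delta>0$ from $\PP_{n-1}$. Then there is a disk of radius $c_t'\delta$ on
which $|p|^t\le C_t\delta^{-2}\int|p|^td\mu$ for every $p\in\PP_n$.
Theorems I and II themselves are recovered in Corollary \ref{cor:thomson}.

\section{Historical notes}

For measures on the real line, the Chebyshev--Markov--Stieltjes inequalities
compare the Christoffel function with the mass of an interval, with no
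assumption on the measure; see \cite{Sz75} and the survey \cite{Ne86}. Their
proof uses the order of the line. Main Theorem I can be regarded as a planar
substitute. Precise estimates for doubling weights on an interval are due to
Mastroianni and Totik \cite{MT00}.

Thomson proved Theorem I by a coloring of dyadic squares, which produces
barriers on which the Cauchy transform of an annihilating measure is not too
small. Brennan \cite{Br06} and Aleman, Richter, and Sundberg \cite{ARS09}
later brought Tolsa's theorems on analytic capacity into the subject.

The closest predecessor of this paper is \cite{ARS10}, which already gives a
quantitative form of Theorem I. It bounds point evaluations in terms of a
measure that annihilates all polynomials and whose Cauchy transform is,
roughly speaking, bounded away from zero on most of a disk. Our Proposition
\ref{prop:key} is an estimate of the same kind. The device of splitting a
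measure into near and far parts and applying Tolsa's weak type inequality to
the near part comes from this line of work; see also \cite{ACY19}. We use a
single arc supplied by the maximum principle in place of the coloring, and we
subtract a Taylor polynomial from the far part. The resulting estimate needs
no lower bound for the Cauchy transform and uses only finitely many vanishing
moments. The passage from it to approximation is the classical duality
argument based on the Cauchy--Green formula \cite{Ga69}.

We also state what is not achieved. The qualitative consequences in Corollary
\ref{cor:thomson} are known; the contribution here is the uniform inequalities
stated above. We do not obtain a criterion for density in terms of $\mu$ alone.
We do not know whether the logarithm in $\Psi_2$ is needed, and we make no
claim that the exponent in Main Theorem II(b) is sharp. Finally, Main Theorem I
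does not extend to the arbitrary compact sets of \cite{CY19}; see Example
\ref{ex:annulus}.

\chapter{Preliminaries}

\section{Analytic capacity and Cauchy transform}

For compact $F\subset\C$, the analytic capacity $\gamma(F)$ is the supremum of
$|h'(\infty)|$ over functions $h$ that are analytic and bounded by $1$ off
$F$. For a general set it is the supremum over compact subsets. We use three
elementary facts (see \cite[Chapter VIII]{Ga69}): countable sets have capacity
zero, a disk of radius $\rho$ has capacity $\rho$, and
\begin{equation}\label{eq:arc}
\gamma(F)\ge\tfrac14\diam(F)\qquad\text{if $F$ is compact and connected.}
\end{equation}

For a compactly supported complex measure $\nu$, let
\[
\CT_\epsilon(\nu)(x)=\int_{|\zeta-x|>\epsilon}\frac{d\nu(\zeta)}{\zeta-x},
\qquad
\CT_*(\nu)(x)=\sup_{\epsilon>0}|\CT_\epsilon(\nu)(x)|.
\]
We write $\CT(\nu)(x)=\int(\zeta-x)^{-1}d\nu(\zeta)$ only where the integral
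converges absolutely, which is the case $\mathcal L^2$-almost everywhere.

The following theorem is the only deep result that we use. Part (1) is from
\cite{To03}. Part (2) follows from \cite{To03} and
\cite[Proposition 2.1]{To02}; see also \cite[Proposition 4.16]{To14}.

\begin{theorem}[Tolsa]\label{thm:tolsa}
There are absolute constants $A_T$ and $C_T$ with the following properties.

\textup{(1)} $\gamma(\bigcup_jF_j)\le A_T\sum_j\gamma(F_j)$ for Borel sets
$F_1,F_2,\dots$.

\textup{(2)} $\gamma(\{\CT_*(\nu)>b\})\le C_T\|\nu\|/b$ for every compactly
supported complex measure $\nu$ and every $b>0$.
\end{theorem}

We record some simple properties of the spaces in Definition
\ref{def:setting}. We have $1\in\A$ and $(\zeta-z)\A'\subset\A$ for all $z$.
For $f\in\A$ and $x\in K$,
\begin{equation}\label{eq:quotient}
D_xf(\zeta):=\frac{f(\zeta)-f(x)}{\zeta-x}\in\A'.
\end{equation}
The function $\ell$ is upper semicontinuous, hence Borel. Indeed, if $z\in K$,
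$f\in\A$, and $f(z)=1$, then $\ell(w)\le\|f\|_t/|f(w)|$ for all $w$ near $z$.

\begin{lemma}\label{lem:division}
Let $\nu$ be a complex measure with compact support in $K$ that annihilates
$\A'$. If $f\in\A$, $x\in K$, and $\nu(\{x\})=0$, then
\[
\lim_{\epsilon\to0}\big(\CT_\epsilon(f\nu)(x)-f(x)\CT_\epsilon(\nu)(x)\big)=0.
\]
\end{lemma}

\begin{proof}
The expression equals $\int_{|\zeta-x|>\epsilon}D_xf\,d\nu$. Since $D_xf$ is
bounded on $\spt(\nu)$ and $x$ is not an atom, it tends to
$\int D_xf\,d\nu$. This is zero by \eqref{eq:quotient}.
\end{proof}

\section{Examples}

The first two examples explain the form of Main Theorem I.

\begin{example}
The weight $\theta_{z,r}^N$ cannot be replaced by the characteristic function
of a fixed dilate of $B(z,r)$. Let $\mu$ be normalized arclength on
$\partial\D$ and $t=2$, so that $1/\lambda_n(z)=\sum_{j\le n}|z|^{2j}$. For
every $r>0$ we have $\lambda_n(2)/\lambda_n(2+r)\to\infty$ as $n\to\infty$,
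although $\mu(B(2,1))=0$.

For this measure $\lambda_\infty(z)=1-|z|^2$ in $\D$. For area on $\D$ we have
$\lambda_\infty(z)=\pi(1-|z|^2)^2$. Hence, for $a=1$ and $a=2$, no power of
$\lambda_n$ smaller than the one in \eqref{eq:koebe} is Lipschitz in general.
\end{example}

\begin{example}\label{ex:annulus}
The restriction $r\le d$ cannot be dropped in case (R). Let $t=2$, and let
$\mu$ be area on $K=\{\delta\le|\zeta|\le1\}$. The powers $\zeta^j$,
$j\in\mathbb Z$, are an orthogonal basis of $R^2(K,\mu)$. For fixed
$0<r<1$, the contribution of the negative powers to
$1/\lambda(r)=\sum_jr^{2j}/\|\zeta^j\|_2^2$ tends to zero with $\delta$. Thus
$\lambda(r)\to\pi(1-r^2)^2$. On the other hand,
\[
\lambda(\delta)\le\|\delta/\zeta\|_2^2=2\pi\delta^2\log(1/\delta)\to0,
\qquad \|\theta_{r,r}^2\|_2^2\le\pi r^2 .
\]
So \eqref{eq:harnack}, with $N=2$, $z=r$, and $w=\delta$, fails if first $r$
and then $\delta$ is chosen small enough.
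\end{example}

The next two examples show that the powers in $\Psi_t$ cannot be increased.
In both, $\A=\PP_\infty$ and $f(\zeta)=\bar\zeta$.

\begin{example}
Let $\mu$ be normalized arclength on $|\zeta|=\rho$, where $0<\rho\le1$. The
monomials show that $\lambda(z)=0$ for $|z|>\rho$, so $\Lambda\le\rho^2/4$.
For every polynomial $q$ we have
$\int(\bar\zeta-q)\,(\zeta/\rho)\,d\mu=\rho$. Therefore
$E(f)\ge\rho\ge2\Lambda^{1/2}$.
\end{example}

\begin{example}
Let $m$ be normalized arclength on $\partial\D$, and let
$\mu=bm+(1-b)\delta_1$ with $0<b<1$. Again $\lambda(z)=0$ for $|z|>1$. The
polynomials $1-((1+\zeta)/2)^j$ vanish at $1$ and converge boundedly to $1$ on
the rest of $\overline\D$. Hence $\lambda\le b$ in $\D$, and
$\Lambda\le b/4$. As in the preceding example,
$E(f)\ge b^{1/t}\ge\Lambda^{1/t}$.
\end{example}

\chapter{A pointwise estimate for Cauchy transforms}

In this chapter we fix $z\in\C$, $r>0$, and an integer $N\ge1$. For compactly
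supported complex measures $\nu$ and $\sigma$ we write
\[
U_r(\nu)=\int\frac{\theta_{z,r}(\zeta)^N}{|\zeta-z|}\,d|\nu|(\zeta),
\qquad
V_r(\sigma)=\int\frac{d|\sigma|(\zeta)}{r+|\zeta-z|}.
\]
The integral defining $\CT(\nu)(z)$ converges absolutely exactly when
$U_r(\nu)<\infty$.

\section{Comparison on a set of large capacity}

If one Cauchy transform is dominated by another on a set of large capacity
near $z$, then the domination passes to the point $z$, up to a local error.

\begin{lemma}\label{lem:comparison}
Let $0<\kappa\le1$, and let $F\subset B(z,2r)$ be compact with
$\gamma(F)\ge\kappa r$. Suppose that $U_r(\nu)<\infty$ and that
\begin{equation}\label{eq:domination}
\limsup_{\epsilon\to0}|\CT_\epsilon(\nu)(x)|\le
\limsup_{\epsilon\to0}|\CT_\epsilon(\sigma)(x)|
\end{equation}
for all $x\in F$ outside a countable set $F_0$. Then
\[
|\CT(\nu)(z)|\le C(N,\kappa)\big(U_r(\nu)+V_r(\sigma)\big).
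\]
\end{lemma}

\begin{proof}
Fix any $W>U_r(\nu)+V_r(\sigma)$. Let $\nu_1,\sigma_1$ be the restrictions of
$\nu,\sigma$ to $B(z,4r)$, and let $\nu_2=\nu-\nu_1$ and
$\sigma_2=\sigma-\sigma_1$. Since $\theta_{z,r}\ge1/5$ on $B(z,4r)$,
\begin{equation}\label{eq:near}
|\CT(\nu_1)(z)|\le5^NW,\qquad\|\nu_1\|\le4\cdot5^NrW,\qquad
\|\sigma_1\|\le5rW.
\end{equation}

Step I: the far parts. Let $x\in B(z,2r)$ and $|\zeta-z|\ge4r$. Then
$|\zeta-x|\ge|\zeta-z|/2$ and $r/|\zeta-z|\le\frac54\theta_{z,r}(\zeta)$. We
integrate the identity
\[
\frac1{\zeta-x}=\sum_{j=0}^{N-1}\frac{(x-z)^j}{(\zeta-z)^{j+1}}
+\frac{(x-z)^N}{(\zeta-z)^N(\zeta-x)}
\]
against $\nu_2$. This gives a polynomial $T$ of degree less than $N$, with
$T(z)=\CT(\nu_2)(z)$, for which the first of the following estimates holds:
\begin{equation}\label{eq:far}
|\CT(\nu_2)(x)-T(x)|\le2(\tfrac52)^NW,\qquad
|\CT(\sigma_2)(x)|\le\tfrac52W,\qquad x\in B(z,2r).
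\end{equation}
The second follows directly from the same two inequalities for $\zeta$. By
\eqref{eq:near}, it remains to prove that $|T(z)|\le C(N,\kappa)W$. We may
assume that $T(z)\ne0$.

Step II: the set where $T$ is small. Let $0<\delta\le1/2$. Let
$a_1,\dots,a_m$, $m<N$, be the zeros of $T$, repeated by multiplicity, and put
$F_1=\bigcup_j\overline{B(a_j,4\delta r)}$. For $x\in B(z,2r)\setminus F_1$ we
have $|x-a_j|\ge\delta|z-a_j|$ for each $j$. This is clear if
$|z-a_j|\le4r$, and otherwise $|x-a_j|\ge|z-a_j|/2$. Multiplying over $j$, we
obtain
\begin{equation}\label{eq:cartan}
|T(x)|\ge\delta^N|T(z)|,\qquad x\in B(z,2r)\setminus F_1.
\end{equation}

Step III: choice of a point. For $A>0$ put
\[
F_2=\{\CT_*(\nu_1)>AW\},\qquad F_3=\{\CT_*(\sigma_1)>AW\}.
\]
By Theorem \ref{thm:tolsa} and \eqref{eq:near},
\[
\gamma(F_0\cup F_1\cup F_2\cup F_3)\le
A_T\Big(4N\delta+\frac{C_T(4\cdot5^N+5)}{A}\Big)r .
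\]
Choose $\delta$ and $A$, depending only on $N$ and $\kappa$, so that the right
side is less than $\kappa r$. Then some $x\in F$ belongs to none of
$F_0,\dots,F_3$.

For $\epsilon<2r$, truncation at $x$ does not affect the transforms of $\nu_2$
and $\sigma_2$. Hence, by \eqref{eq:domination} and \eqref{eq:far},
\[
|\CT(\nu_2)(x)|\le\limsup_{\epsilon\to0}|\CT_\epsilon(\nu)(x)|+AW
\le\CT_*(\sigma_1)(x)+|\CT(\sigma_2)(x)|+AW\le(2A+\tfrac52)W.
\]
Now \eqref{eq:far} and \eqref{eq:cartan} give
\[
|T(z)|\le\delta^{-N}\big(2A+\tfrac52+2(\tfrac52)^N\big)W.
\]
Letting $W$ decrease to $U_r(\nu)+V_r(\sigma)$ completes the proof.
\end{proof}

\section{Annihilating measures}

For an annihilating measure, the maximum principle supplies the set $F$.

\begin{proposition}\label{prop:key}
Let $\nu$ be a complex measure with compact support in $K$ that annihilates
$\A'$. Suppose that $r\le d$, $U_r(\nu)<\infty$, and $|w-z|\le r$. If
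$w\in K$, let $f\in\A$ satisfy $f(w)=1$. If $w\notin K$, let $f=0$. Then
\[
|\CT(\nu)(z)|\le C(N)\big(U_r(\nu)+V_r(f\nu)\big).
\]
\end{proposition}

\begin{proof}
Suppose first that $\overline{B(z,2r)}\subset K$, as always happens in case
(P). Then $f$ is analytic near this closed disk and $f(w)=1$. Let $G$ be the
component of $\{x\in B(z,2r):|f(x)|>1/2\}$ that contains $w$. If
$\overline G\subset B(z,2r)$, then $|f|=1/2$ on $\partial G$, which contradicts
the maximum principle. So $\overline G$ meets $\partial B(z,2r)$, and $G$
contains an arc $F$ of diameter at least $r/2$. By \eqref{eq:arc},
$\gamma(F)\ge r/8$.

We have $|2f|>1$ on $F$. Lemma \ref{lem:division}, applied to $2f$, therefore
gives \eqref{eq:domination} with $\sigma=2f\nu$ at every point of $F$ that is
not an atom of $\nu$. The estimate follows from Lemma \ref{lem:comparison}
with $\kappa=1/8$.

Otherwise we are in case (R), and there is a point
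$x_0\in\overline{B(z,2r)}\setminus K$. Its component in $\C\setminus K$ has
diameter at least $d\ge r$. It therefore contains an arc $F$ in
$\overline{B(x_0,r/3)}$ from $x_0$ to the boundary of that disk. Thus
$F\subset B(z,4r)$ and $\gamma(F)\ge r/12$. Since $\nu$ annihilates $\Rat(K)$,
its Cauchy transform vanishes on $F$. Apply Lemma \ref{lem:comparison} with
$2r$ in place of $r$, with $\kappa=1/24$, and with $\sigma=0$. As
$\theta_{z,2r}\le2\theta_{z,r}$, we have $U_{2r}(\nu)\le2^NU_r(\nu)$, and the
estimate follows.
\end{proof}

\chapter{Distortion of the Christoffel function}

In this chapter we prove Main Theorem I and its consequences. The measure
$\mu$ need not be normalized.

\section{The Harnack inequality}

\begin{proof}[Proof of Main Theorem I]
We may assume that $\ell(z)>0$, so that $z\in K$. By the Hahn--Banach theorem
there is $g\in L^s(\mu)$ such that
\[
\|g\|_s=\frac1{\ell(z)},\qquad h(z)=\int hg\,d\mu\quad(h\in\A).
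\]
The measure $\nu=(\zeta-z)g\mu$ annihilates $\A'$, because
$(\zeta-z)\A'\subset\A$. Moreover,
\[
U_r(\nu)=\int_{\zeta\ne z}\theta_{z,r}^N|g|\,d\mu<\infty,\qquad
\CT(\nu)(z)=\int_{\zeta\ne z}g\,d\mu=1-\int_{\{z\}}g\,d\mu .
\]
Let $f$ be as in Proposition \ref{prop:key}. Then
$V_r(f\nu)\le\int|fg|\,d\mu$. Since $\theta_{z,r}(z)=1$, the proposition gives,
with $C_N=\max(1,C(N))$,
\[
1\le|\CT(\nu)(z)|+\int_{\{z\}}|g|\,d\mu
\le C_N\int\big(\theta_{z,r}^N+|f|\big)|g|\,d\mu
\le C_N\,\frac{\|\theta_{z,r}^N\|_t+\|f\|_t}{\ell(z)} .
\]
The infimum of $\|f\|_t$ over the admissible $f$ is $\ell(w)$. This proves
\eqref{eq:harnack}.
\end{proof}

For the rest of the paper we take $N=3$ in Main Theorem I and write $H=2C_3$.

\begin{corollary}\label{cor:disk}
Suppose that $0<r\le d$ and $H\|\theta_{z,r}^3\|_t\le\ell(z)$. Then
$\overline{B(z,r)}\subset K$, and for $|w-z|\le r$,
\begin{equation}\label{eq:disk}
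\ell(w)\ge\frac{\ell(z)}H,\qquad
\ell(w)\ge\ell(z)\Big(1+2H\frac{|w-z|}r\Big)^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:derivative}
|f'(z)|\le\frac{H\|f\|_t}{r\,\ell(z)},\qquad f\in\A .
\end{equation}
\end{corollary}

\begin{proof}
The hypothesis implies that $\ell(z)>0$. By \eqref{eq:harnack},
$\ell(z)\le C_3\ell(w)+\ell(z)/2$, which is the first inequality in
\eqref{eq:disk}. In particular $\ell>0$ on $\overline{B(z,r)}$, so this disk
lies in $K$. On it, every $f\in\A$ is bounded by $H\|f\|_t/\ell(z)$. Cauchy's
estimate gives \eqref{eq:derivative}. Schwarz's lemma gives
\[
|f(w)|\le|f(z)|+2H\frac{|w-z|}{r}\frac{\|f\|_t}{\ell(z)}
\le\Big(1+2H\frac{|w-z|}r\Big)\frac{\|f\|_t}{\ell(z)},
\]
which is the second inequality in \eqref{eq:disk}.
\end{proof}

\section{Inequalities of Koebe and Bernstein type}

\begin{proof}[Proof of Corollary \ref{cor:koebe}]
Put $M=M_a\mu(z)$. For every $r>0$,
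\[
\|\theta_{z,r}^3\|_t^t\le\int\theta_{z,r}^3\,d\mu
=\int_0^\infty\mu(B(z,ru))\,\frac{3\,du}{(1+u)^4}
\le Mr^a\int_0^\infty\frac{3u^a\,du}{(1+u)^4}\le Mr^a .
\]
The last step is Jensen's inequality: $3(1+u)^{-4}du$ is a probability measure
with second moment $1$, and $a\le2$.

We may assume that $\lambda_n(z)>0$. Choose $r$ so that
$Mr^a=H^{-t}\lambda_n(z)$. Then Corollary \ref{cor:disk} applies. Using
$(1+u)^{-t/a}\ge1-tu/a$ for $u\ge0$, we get, for $|w-z|\le r$,
\[
\lambda_n(w)^{1/a}\ge
\lambda_n(z)^{1/a}\Big(1-\frac{2Ht}{a}\,\frac{|w-z|}{r}\Big).
\]
For $|w-z|>r$ the right side is negative, so the inequality holds for all $w$.
Since $\lambda_n(z)^{1/a}/r=H^{t/a}M^{1/a}$, this is \eqref{eq:koebe}.

For \eqref{eq:bernstein}, take $t=a=2$. We may assume that the right side is
finite. With the same choice of $r$, \eqref{eq:derivative} becomes
\[
|p'(z)|^2\le H^4M_2\mu(z)\,\lambda_n(z)^{-2}\,\|p\|_2^2,\qquad p\in\PP_n .
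\]
The supremum of $|p'(z)|^2$ over the unit ball of $\PP_n$ is
$\sum_{j\le n}|p_j'(z)|^2$.
\end{proof}

Some regularity remains even when $\mu$ satisfies no growth condition.

\begin{corollary}
If $\mu$ has no atoms, then the functions $\ell_n$, $1\le n\le\infty$, are
uniformly equicontinuous on $\C$, and $\lambda_n\to\lambda_\infty$ uniformly
on $\C$.
\end{corollary}

\begin{proof}
Put $m(r)=\sup_z\|\theta_{z,r}^3\|_t$. Then
\[
m(r)^t\le\sup_z\mu(B(z,\sqrt r))+r^{3t/2}\|\mu\|\longrightarrow0
\qquad(r\to0).
\]
For each $z$, either $\ell_n(z)\le Hm(r)$ or Corollary \ref{cor:disk} applies.
Since $\ell_n\le\|\mu\|^{1/t}$, in both cases
\[
\ell_n(z)-\ell_n(w)\le Hm(r)+2H\|\mu\|^{1/t}\,\frac{|z-w|}r,
\qquad|z-w|\le r .
\]
This proves equicontinuity. The functions $\ell_n$ decrease pointwise to
$\ell_\infty$, so they converge uniformly on compact sets. Finally,
$\ell_n(z)\le\|\zeta\|_t/|z|$ for all $n\ge1$, which handles large $|z|$.
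\end{proof}

\chapter{The degree of approximation}

In this chapter $\mu$ is a probability measure on $\overline\D$, except in
Corollary \ref{cor:thomson}.

\section{An integral estimate}

For $0<r\le1$ define
\[
h_t(r)=\begin{cases}
r^{1-2/t},&1\le t<2,\\
(\log(e/r))^{1/2},&t=2,\\
1,&t>2.
\end{cases}
\]

\begin{lemma}\label{lem:integral}
Suppose that $\|g\|_s\le1$ and that $g\mu$ annihilates $\A'$. Then, for
$0<r\le\min(1,d)$,
\[
\int_{B(0,2)}|\CT(g\mu)|\,d\mathcal L^2\le
C_t\big(r+h_t(r)\Lambda^{1/t}\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:key} with $N=2$ and $w=z$. Use H\"older's
inequality in the term $V_r(fg\mu)$, and take the infimum over $f$. For
$\mathcal L^2$-almost every $z$ we obtain
\begin{equation}\label{eq:pointwise}
|\CT(g\mu)(z)|\le
C\int\frac{r^2|g(\zeta)|\,d\mu(\zeta)}{|\zeta-z|(r+|\zeta-z|)^2}
+C\,\ell(z)\,\Big\|\frac{g}{r+|\cdot-z|}\Big\|_s .
\end{equation}
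For each $\zeta$,
\[
\int_\C\frac{r^2\,d\mathcal L^2(z)}{|\zeta-z|(r+|\zeta-z|)^2}=2\pi r .
\]
Since $\|g\|_1\le1$, the integral of the first term in \eqref{eq:pointwise} is
at most $Cr$.

If $t=1$, the second term is at most $C\lambda(z)/r$, and its integral is at
most $Ch_1(r)\Lambda$. Let $t>1$. For $\zeta\in\overline\D$,
\[
\int_{B(0,2)}\frac{d\mathcal L^2(z)}{(r+|\zeta-z|)^s}
\le2\pi\int_0^3(r+\rho)^{1-s}d\rho\le C_t\,h_t(r)^s .
\]
By H\"older's inequality and Fubini's theorem, the integral of the second term
is at most
\[
C\Big(\int_{B(0,2)}\lambda\,d\mathcal L^2\Big)^{1/t}
\Big(\int|g(\zeta)|^s\int_{B(0,2)}
\frac{d\mathcal L^2(z)}{(r+|\zeta-z|)^s}\,d\mu(\zeta)\Big)^{1/s}
\le C_t\,\Lambda^{1/t}h_t(r).\qedhere
\]
\end{proof}

\section{Direct and converse estimates}

\begin{proof}[Proof of Main Theorem II(a)]
Extend $f$ to $\C$ by composing it with the nearest point projection onto
$\overline\D$. This does not change $\omega_f$. Since $1\in\A'$, we may assume
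that $f(0)=0$. Then $|f|\le\omega_f(1)\le2\omega_f(r)/r$ for $0<r\le1$.

Let $0<r\le\min(1,d)$. Convolve $f$ with a standard mollifier supported in
$B(0,r)$. Multiply the result by a fixed smooth function that equals $1$ on
$\overline\D$ and has compact support in $B(0,2)$. We obtain a smooth function
$\phi$, supported in $B(0,2)$, such that
\[
|f-\phi|\le\omega_f(r)\ \text{ on }\overline\D,\qquad
|\bar\partial\phi|\le C\omega_f(r)/r\ \text{ on }\C .
\]
Let $g$ be as in Lemma \ref{lem:integral}. The Cauchy--Green formula and
Fubini's theorem give
\[
\int\phi g\,d\mu=\frac1\pi\int\bar\partial\phi\cdot\CT(g\mu)\,d\mathcal L^2 .
\]
By the Hahn--Banach theorem, $E(\phi)$ is the supremum of the modulus of the
left side over all such $g$. Lemma \ref{lem:integral} now yields
\begin{equation}\label{eq:master}
E(f)\le C_t\,\omega_f(r)\Big(1+\frac{h_t(r)\Lambda^{1/t}}{r}\Big).
\end{equation}

If $\Lambda=0$, let $r\to0$. Otherwise put $r=\Psi_t(\Lambda)\in(0,1]$. Then
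$h_t(r)\Lambda^{1/t}\le r$. For $t\ne2$ this is an equality, and for $t=2$ it
follows from $r\ge\Lambda$. If $r\le d$, then \eqref{eq:master} is the
assertion. If $r>d$, which can occur only in case (R), then
\[
E(f)\le\omega_f(1)\le\frac{2\omega_f(r)}{r}\le\frac{2\omega_f(r)}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem II(b)]
For $z\in B(0,2)\cap K$ and $\delta>0$, put
\[
\phi(\zeta)=\frac{\overline{\zeta-z}}{\max(|\zeta-z|,\delta)^2}.
\]
This function is $\delta^{-2}$-Lipschitz, so $E(\phi)\le\varepsilon\delta^{-2}$.
The function $1-(\zeta-z)\phi$ takes values in $[0,1]$ and vanishes off
$B(z,\delta)$. For $q\in\A'$, the function $f=1-(\zeta-z)q$ belongs to $\A$
and satisfies $f(z)=1$. Since $|\zeta-z|\le3$ on $\spt(\mu)$,
\[
\|f\|_t\le\mu(B(z,\delta))^{1/t}+3\|\phi-q\|_t .
\]
Hence $\ell(z)\le\mu(B(z,\delta))^{1/t}+3\varepsilon\delta^{-2}$. This also
holds for $z\notin K$. As
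$\int\mu(B(z,\delta))\,d\mathcal L^2(z)=\pi\delta^2$, Minkowski's inequality
gives
\[
\Lambda^{1/t}\le\delta^{2/t}+3\varepsilon\delta^{-2}.
\]
Take $\delta^2=\varepsilon^{t/(t+1)}$, or let $\delta\to0$ if $\varepsilon=0$.
\end{proof}

\section{Analytic bounded point evaluations}

\begin{proof}[Proof of Main Theorem II(c)]
Put $r^2=\Lambda/(2H^t)$. For each $\zeta$ we have
$\int_\C\theta_{z,r}(\zeta)^3d\mathcal L^2(z)=\pi r^2$. Since
$\theta_{z,r}^{3t}\le\theta_{z,r}^3$, it follows that
\[
\frac1{4\pi}\int_{B(0,2)}
\big(\lambda(z)-H^t\|\theta_{z,r}^3\|_t^t\big)\,d\mathcal L^2(z)
\ge\Lambda-\frac{H^tr^2}4>\frac\Lambda2 .
\]
Choose $z$ at which the integrand exceeds $\Lambda/2$. At this point the
hypothesis of Corollary \ref{cor:disk} holds and $\lambda(z)>\Lambda/2$.
Therefore $\lambda\ge H^{-t}\lambda(z)>r^2$ on $\overline{B(z,r)}$. This is the
assertion, with $c_t=(2H^t)^{-1/2}$.
\end{proof}

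We finish by deriving Theorems I and II from the two main theorems.

\begin{corollary}\label{cor:thomson}
Let $\A=\PP_\infty$, or let $\A$ be as in case \textup{(R)}. Every bounded
point evaluation that is not an atom of $\mu$ is an analytic bounded point
evaluation. If $\A$ is not dense in $L^t(\mu)$, then such points exist.
\end{corollary}

\begin{proof}
Suppose that $\ell(z)>0$ and $\mu(\{z\})=0$. By dominated convergence,
$\|\theta_{z,r}^3\|_t\to0$ as $r\to0$. So Corollary \ref{cor:disk} applies for
small $r$, and this proves the first statement.

For the second, rescale so that $\mu$ is a probability measure on
$\overline\D$. If $\A$ is not dense, then $E(f)>0$ for some continuous $f$.
Main Theorem II(a) gives $\Lambda>0$. Thus $\ell>0$ on a set of positive area,
while $\mu$ has only countably many atoms.
\end{proof}

\backmatter

\end{document}
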